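\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title[Density of HSL tori in $\mathbb{CP}^2$]{The density of Hamiltonian stationary Lagrangian tori in $\mathbb{CP}^2$ in every even spectral genus.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ct}{\mathbb{C}^\times}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
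\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Hunter and McIntosh describe Hamiltonian stationary Lagrangian tori in $\CP^2$ by spectral curves subject to a periodicity condition. We prove that this condition holds on a dense set of curves in every even genus, that the tori come in families of the predicted dimension, and that both immersed and branched tori occur. We also construct tori of every positive even genus which their classification omits. Finally, near any point where its mean curvature is non-zero, every Hamiltonian stationary Lagrangian surface in $\CP^2$ is a smooth limit of pieces of immersed tori of the same kind.
\end{abstract}
\maketitle

\section{Introduction}

A Lagrangian surface in $\CP^2$ is called Hamiltonian stationary when Hamiltonian deformations preserve its area to first order. Its mean curvature is a constant multiple of $J\nabla\beta$, where $\beta$ is the locally defined Lagrangian angle, and by Oh \cite{Oh} stationarity means that $\beta$ is harmonic. If the horizontal lift to $S^5$ closes up, the cone over it is Hamiltonian stationary in $\C^3$. Such cones are the three dimensional analogues of the singularities found by Schoen \& Wolfson \cite{SW}. We write HSL for ``non-minimal, weakly conformal and Hamiltonian stationary Lagrangian'', so branch points are allowed unless we say ``immersed''.

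H\'elein \& Romon \cite{HR2} proved that HSL tori are of finite type. The main theorem of Hunter \& McIntosh \cite{HM} asserts a bijection between HSL tori and spectral data, whose curve is trigonal, carries an involution with exactly two fixed points, and satisfies a double periodicity condition. They leave open whether this condition can be met in genus $g\geq4$, whether the moduli have the dimension that a parameter count suggests, and whether branch points occur. Mironov \cite{Mir} constructs quasi-periodic HSL planes by $\theta$-functions and also leaves periodicity aside.

We answer these three questions, for a class of curves which includes a type not allowed in \cite{HM}.

\begin{defn}\label{defn:data}
A \emph{spectral curve} is a compact connected Riemann surface $X$ with a function $\lambda$ of degree $3$, a zero $P$ of $\lambda$, and commuting involutions $\tau$ (holomorphic) and $\rho$ (antiholomorphic) such that:
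\begin{enumerate}
\item $\lambda\circ\tau=-\lambda$, $\lambda\circ\rho=\bar\lambda^{-1}$, $\tau P=P$, and $\rho$ fixes all points over $|\lambda|=1$;
\item $\lambda$ has only simple ramification, and none over $0$.
\end{enumerate}
Let $P_1,P_2$ be the other zeroes of $\lambda$ and put $Q=\rho P$, $Q_j=\rho P_j$. The curve has \emph{type I} if $\tau$ swaps $P_1,P_2$ and \emph{type II} if $\tau$ fixes them. \emph{Spectral data} consist of a spectral curve together with:
\begin{enumerate}\setcounter{enumi}{2}
\item a $\tau$-invariant differential $\Omega=c\,d\lambda/\lambda$, with $c>0$ over $|\lambda|=1$, having simple poles at $P,Q$ with residues $1,-1$. In type I there are no other poles. In type II the other poles are simple ones at $P_1,P_2,Q_1,Q_2$, and $\Res_{P_1}\Omega=-\Res_{P_2}\Omega$;
\item a $\rho\tau$-invariant divisor $D\geq0$ for which $D+\tau D$ is the divisor of zeroes of $\Omega$.
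\end{enumerate}
\end{defn}

The spectral curves of genus $g$ form real analytic manifolds $\caH^I_g$ ($g\geq0$ even) and $\caH_g^{II}$ ($g\geq2$ even) of dimension $g+2$. Each curve carries spectral data, and these give a HSL map $f:\C\to\CP^2$ with a horizontal lift $\varphi:\C\to S^5$. Whether $f$ is doubly periodic depends only on the curve, which we then call \emph{periodic}.

\begin{thm}\label{thm:main}
Let $\caH$ be any of the spaces $\caH_g^I$, $\caH_g^{II}$.
\begin{enumerate}
\item The periodic curves are dense in $\caH$. In type I, so are the curves for which $\varphi$ is doubly periodic.
\item There is an open dense set $\caU\subset\caH$ with the following properties. For each curve in $\caU$, almost every $\Omega$ gives an immersion for all choices of $D$. In type I the periodic curves in $\caU$ form a countable union of real analytic surfaces, on each of which the two periods of the Maslov form $d\beta$ are local coordinates. In type II the periodic curves in $\caU$ are countable.
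\item The based map $f$, taken up to holomorphic isometries of $\CP^2$, determines $X,\lambda,\tau$ and $\Omega$. The tori of type II are not accounted for by the correspondence of \cite{HM}.
\item For every even $g\geq8$ there are HSL tori of type I and genus $g$ with branch points.
\end{enumerate}
\end{thm}

Thus immersed HSL tori, and Hamiltonian stationary cones over them, exist in every even genus. In type I the differential $\Omega$ has $g/2$ parameters, so based tori come in families with $g/2+2$ parameters. After discounting the base point this is the dimension $g/2$ predicted in \cite[\S4.3]{HM}. We do not treat singular curves, and we do not claim that the two types exhaust all HSL tori. However, up to closure type I already contains all of the local geometry.

\begin{thm}\label{thm:approx}
Let $f$ be a HSL immersion of a surface into $\CP^2$. Every point at which the mean curvature is non-zero has a neighbourhood on which $f$ is a $C^\infty$ limit of restrictions of immersed HSL tori of type I with doubly periodic lifts.
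\end{thm}

The closest earlier results are those of Carberry \& McIntosh \cite{CM}, who found \emph{minimal} Lagrangian tori of every even genus near certain rational nodal curves, and of Carberry \& Schmidt \cite{CS}, who proved density for the hyperelliptic curves of constant mean curvature tori in $S^3$. Raising the genus by opening nodes goes back to \cite{EKT,Jag}; see \cite{Og} for recent work in the hyperelliptic case. The new step here is lemma \ref{lem:pole}. We continue the obstruction to the induction analytically until the node meets a ramification point, and find that it has a double pole there. This calculation is local, so it applies to every connected component and to both types.

Our construction of $f$ uses the Baker--Akhiezer function of Veselov \& Novikov \cite{VN} and residue arguments like Mironov's \cite{Mir}. For Schr\"odinger operators, involutions with additional fixed points were studied by Ilina, Krichever \& Nekrasov \cite{IKN}.

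\smallskip\noindent
\textit{Notational conventions.} Hermitian products are linear in the first argument and $\dagger$ is the conjugate transpose. We put $\iota=\rho\tau$, $\chi^\tau=\chi\circ\tau$ and $\lambda=e^{ix}$. For objects on $X$, ``even'' and ``odd'' refer to $\tau$. For $v,v'\in\C^2$, $v\wedge v'$ is their determinant.

\section{HSL planes from spectral data.}

\subsection{The structure equations.}
A map $\varphi$ into $\C^3$ is a horizontal lift of a weakly conformal Lagrangian map when
\begin{equation}\label{eq:leg}
|\varphi|=1,\qquad\ip{\varphi_z}{\varphi}=\ip{\varphi_z}{\varphi_{\bar z}}=0 .
\end{equation}
Then $|\varphi_z|=|\varphi_{\bar z}|=e^u$, and the formula for the mean curvature reads $\varphi_{z\bar z}+e^{2u}\varphi=\frac i2(\beta_{\bar z}\varphi_z+\beta_z\varphi_{\bar z})$. Where $\beta$ is harmonic and $d\beta\neq0$, the condition $d\beta=-2(dz+d\bar z)$ fixes the coordinate $z$ up to translation. The HSL equation then becomes
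\begin{equation}\label{eq:HSL}
\varphi_{z\bar z}+i(\varphi_z+\varphi_{\bar z})+|\varphi_z|^2\varphi=0 .
\end{equation}
Solutions are real analytic by elliptic regularity. Since $|\varphi_{z\bar z}|\leq C|d\varphi|$ locally, a non-constant solution has isolated branch points \cite{HW}.

Away from these put $\kappa=e^{-2u}\ip{\varphi_{zz}}{\varphi_{\bar z}}$ and
\begin{gather*}
\alpha_\lambda=(\lambda^{-1}N+U)\,dz-(\lambda N^\dagger+U^\dagger)\,d\bar z,\\
N=\begin{pmatrix}0&0&e^u\\0&0&0\\0&0&i\end{pmatrix},\quad
U=\begin{pmatrix}u_z&-i&0\\\kappa&-u_z&0\\0&-e^u&0\end{pmatrix},\quad
S_\lambda=\begin{pmatrix}0&\lambda^{-1}&0\\-\lambda^{-1}&0&0\\0&0&1\end{pmatrix}.
\end{gather*}
The unitary frame $F=e^{i(z+\bar z)}(e^{-u}\varphi_z,e^{-u}\varphi_{\bar z},\varphi)$ satisfies $F^{-1}dF=\alpha_1$. The coefficients of $\lambda^{\pm1}$ in the curvature of $\alpha_\lambda$ vanish identically, so every $\alpha_\lambda$ is flat. Up to gauge and a scalar term, this is the loop of connexions of \cite{HR1} in the untwisted form of \cite[\S3.4]{HM}. It satisfies $T\alpha=\alpha=-\alpha^*$ for the commuting involutions
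\[
(T\xi)(\lambda)=-S_\lambda\,\xi(-\lambda)^tS_\lambda^{-1},\qquad\xi^*(\lambda)=\xi(\bar\lambda^{-1})^\dagger .
\]

\subsection{The space of spectral data.}
The function $t=\lambda^2$ has degree $3$ on $Y=X/\tau$. Let $n$ be the number of its branch values in $0<|t|<1$. It is also branched over $0$ in type I, but not in type II. If $h$ is the genus of $Y$ and $p=g-h$, the Riemann--Hurwitz formula gives
\[
g=2n-2,\qquad (h,p)=(n-1,n-1)\ \text{in type I},\qquad(h,p)=(n-2,n)\ \text{in type II}.
\]
Conversely, a connected, simply branched $3$-fold cover of the disc $|t|\leq1$, unbranched over the boundary and with a marked unramified point over $0$, determines $Y$ by doubling and then $X$ by adjoining $\sqrt t$. So $\caH$ is a finite cover of the space of $n$ distinct points in the punctured disc, and this defines its analytic structure. The monodromy group of $\lambda$ is transitive and generated by transpositions, so it is $S_3$. In particular $\lambda$ has no non-trivial deck transformations.

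Call a differential \emph{regular at $P_1,P_2$} if it is holomorphic there (type I), or has at most simple poles with opposite residues (type II), and likewise for $Q_1,Q_2$. Let $\caA$ be the space of even differentials $c\,d\lambda/\lambda$, with $c$ real over $|\lambda|=1$, which have simple poles of residues $1,-1$ at $P,Q$ and are regular elsewhere. It is a real affine space of dimension $p$.

The differentials in $\caA$ with $c>0$ over $|\lambda|=1$ form an open set. By Hopf's lemma it contains $2\partial G_P$, where $G_P\sim\log|\lambda|$ is the Green's function of $\{|\lambda|<1\}$ with pole at $P$. In type II a generic member has poles at all $P_j,Q_j$. The zeroes of such an $\Omega$ in $|\lambda|<1$ can be written as $D_0+\tau D_0$ in finitely many ways, and the divisors in definition \ref{defn:data} are the divisors $D=D_0+\iota D_0$. They have degree $2p$. Thus every spectral curve carries spectral data.

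\subsection{The Baker--Akhiezer function.}
For $z\in\C$ let $W_z$ be the space of meromorphic functions $\chi$ on $X-\{P,Q\}$, with poles bounded by $D$, for which $e^{-iz/\lambda}\chi$ is holomorphic at $P$ and $e^{-i\bar z\lambda}\chi$ is holomorphic at $Q$. Call their values there $\chi_P,\chi_Q$. In type II we also require $\chi(P_1)=\chi(P_2)$ and $\chi(Q_1)=\chi(Q_2)$.

We use two pairings, each a sum over a fibre of $\lambda$:
\[
(\chi,\eta)=\sum c\,\chi\,\eta^\tau,\qquad\ip\chi\eta=\sum c\,\chi\,\bar\eta\quad(|\lambda|=1).
\]
Exchanging the arguments of the first replaces $\lambda$ by $-\lambda$. For $\chi,\eta\in W_z$ the differential $\chi\eta^\tau\Omega$ is meromorphic on $X$ and regular away from $P,Q$. So $(\chi,\eta)$ is a Laurent polynomial in $\lambda$, to which the sheets through $P_1,P_2$ together contribute $O(\lambda)$ at $0$, and those through $Q_1,Q_2$ contribute $O(\lambda^{-1})$ at $\infty$. The same holds for $z$ and $\bar z$ derivatives of smooth families of such functions.

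\begin{lem}\label{lem:BA}
For every $z$ the space $W_z$ is spanned by a unique function $\psi$ with $\psi_P=\psi_Q=1$. It depends analytically on $z$ and on the spectral data, equals $1$ at $z=0$, and satisfies $\psi\circ\iota=\bar\psi$ and $\psi_{z\bar z}+V\psi=0$ for a real function $V(z)$.
\end{lem}
\begin{proof}
The Riemann--Roch theorem gives $\dim W_z\geq1$. For $\chi,\eta\in W_z$ the pairing is bounded, so $(\chi,\eta)=\chi_P\eta_P=\chi_Q\eta_Q$. Let $\chi\neq0$. Taking $\eta=\chi$ gives $\chi_P^2=\chi_Q^2$, and taking $\eta=\overline{\chi\circ\iota}\in W_z$ gives $\chi_P\bar\chi_Q=\ip\chi\chi>0$. Hence $\chi_P=\chi_Q\neq0$ and $\dim W_z=1$.

Now $W_z$ is the space of sections of a line bundle of degree $2p$ on a curve of arithmetic genus $2p$: this curve is $X$, with $P_1\sim P_2$ and $Q_1\sim Q_2$ in type II. So the bundle has $h^1=0$, which gives the analytic dependence. The other claims follow because $1\in W_0$ and $\overline{\psi\circ\iota},\psi_{z\bar z}\in W_z$.
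\end{proof}

Let $O_1,O_2,O_3$ be the points over $\lambda=1$, and put $\nabla_+=\partial_z-i\lambda^{-1}$, $\nabla_-=\partial_{\bar z}-i\lambda$.

\begin{prop}\label{prop:HSL}
The map $\varphi=e^{-i(z+\bar z)}\big(\sqrt{c(O_j)}\,\psi(z,O_j)\big)_{j=1}^3$ is a non-constant solution of \eqref{eq:leg} and \eqref{eq:HSL}, with $e^{2u}=V-1$. A point $z$ is a branch point if and only if $\nabla_+\psi(z,\cdot)$ vanishes identically on $X$. Away from branch points the row vector
\[
\Psi=(\lambda e^{-u}\nabla_+\psi,\ e^{-u}\nabla_-\psi,\ \psi)
\]
satisfies $d\Psi=\Psi\alpha_\lambda$.
\end{prop}
\begin{proof}
The pairings $(\psi_z,\psi)$, $(\psi_z,\psi_z)$ and $(\psi_{zz},\psi_z)$ vanish at $\infty$, their leading terms at $0$ come from $P$, and the second is even in $\lambda$. Therefore
\[
(\psi,\psi)=1,\qquad(\psi_z,\psi)=i\lambda^{-1},\qquad(\psi_z,\psi_z)=\lambda^{-2}.
\]
Differentiating shows that $(\psi_{zz},\psi)=-\lambda^{-2}$ and that $(\psi_{zz},\psi_z)$ is odd, hence equal to $i\lambda^{-3}+k(z)\lambda^{-1}$ for some function $k$. Over $|\lambda|=1$ we have $\bar\psi=\psi^\tau$ and $\overline{\nabla_-\psi}=(\nabla_+\psi)^\tau$. It follows that $\psi,\nabla_+\psi,\nabla_-\psi$ are mutually orthogonal, that $\ip\psi\psi=1$, and that $\ip{\nabla_+^2\psi}{\nabla_-\psi}=k/\lambda$. The Schr\"odinger equation can be written as
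\begin{equation}\label{eq:schr}
\nabla_-\nabla_+\psi+i\lambda\nabla_+\psi+i\lambda^{-1}\nabla_-\psi+(V-1)\psi=0 .
\end{equation}
Its product with $\psi$ gives $\ip{\nabla_\pm\psi}{\nabla_\pm\psi}=V-1$ for all $|\lambda|=1$. This proves \eqref{eq:leg}, \eqref{eq:HSL} and the criterion for branch points. At a value of $z$ for which the order of $\psi$ at $P_1$ is least, $\psi_z$ has at least that order, so $\psi_z\neq i\psi/\lambda$. Thus $\varphi$ is non-constant.

For $|\lambda|=1$ the three rows $\sqrt c\,\Psi$ form a unitary matrix. Equation \eqref{eq:schr} and the definition of $\nabla_\pm$ determine columns $2,3$ of the $dz$ part of its Maurer--Cartan form and columns $1,3$ of the $d\bar z$ part. These agree with $\alpha_\lambda$. By skew-Hermitian symmetry only the $(2,1)$ entry of the $dz$ part remains. It equals $\lambda e^{-2u}\ip{\nabla_+^2\psi}{\nabla_-\psi}=e^{-2u}k=\kappa$.
\end{proof}

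We let $f:\C\to\CP^2$ be the projection of $\varphi$.

\subsection{Polynomial Killing fields.}
These are the Laurent polynomials $\xi$ in $\lambda$, with $\mathfrak{gl}_3(\C)$-valued coefficients defined away from the branch points, which satisfy $d\xi=[\xi,\alpha_\lambda]$. The column $\Psi^\vee=S_\lambda(\Psi^\tau)^t$ satisfies $d\Psi^\vee=-\alpha_\lambda\Psi^\vee$ and equals $\Psi^\dagger$ over $|\lambda|=1$. So the three values of $\Pi=c\,\Psi^\vee\Psi$ on a general fibre are complementary projections of rank one.

\begin{prop}\label{prop:killing}
The map $y\mapsto\xi_y=\sum y\,\Pi$, the sum being over a fibre, is an isomorphism from the coordinate ring of $\lambda^{-1}(\Ct)$ onto the algebra of polynomial Killing fields.
\end{prop}
\begin{proof}
Since $\Pi\,d\lambda$ is meromorphic on $X$ and holomorphic over $\Ct$, each $\xi_y$ is a polynomial Killing field. The map is clearly an injective homomorphism.

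Let $\xi$ be any polynomial Killing field. For $\pt,\pt'$ in one fibre, $\Psi(\pt)\xi\Psi^\vee(\pt')$ is independent of $z$. When $\pt$ is near $P$ and $\pt'$ is near $P_j$, it is for each $z$ the product of $e^{iz/\lambda}$ and a meromorphic function. Comparing two values of $z$ shows that it vanishes. As $X$ is connected, it vanishes whenever $\pt\neq\pt'$. Hence $\Psi\xi=y\Psi$ for a meromorphic function $y$ on $X$ which is independent of $z$. Being an eigenvalue of $\xi$, $y$ has no poles over $\Ct$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(c)]
The based map determines $\alpha_\lambda$, hence $(X,\lambda)$ and $\Pi$. Then $\tau$ is the unique lift of $\lambda\mapsto-\lambda$, and $c$ is the value of $\Pi_{33}=c\,\psi\psi^\tau$ at $z=0$.

In \cite{HM} the spectral curve is the completion by smooth points of the spectrum of a maximal abelian algebra of polynomial Killing fields. By proposition \ref{prop:killing} it can only be $X$. In type II the unique lift of $\lambda\mapsto-\lambda$ has six fixed points, whereas \cite[Def.~1.1]{HM} requires two.
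\end{proof}

Type II is lost in \cite[\S3.3]{HM}, where the dressing loop is assumed to conjugate a maximal abelian algebra of Killing fields into diagonal matrices.

\subsection{Double periodicity.}
Let $H$ be the odd part of $H_1(X,\lambda^{-1}\{\pm1\};\Q)$, which has dimension $2p+3$. The boundary of a class in $H$ has the form $\sum m_j(O_j-\tau O_j)$. Let $H_0$ be the hyperplane $\sum m_j=0$, and let $A$ be the $(-1)$-eigenspace of $\rho$ in $H$.

Since $\rho$ fixes all boundaries, $A$ consists of closed cycles. Since $\rho$ reverses intersection numbers, $A$ is Lagrangian in the odd part of $H_1(X;\Q)$, so $\dim A=p$. By Riemann's bilinear relations there is a unique odd abelian integral of the second kind with prescribed odd principal parts and no periods on $A$. We call it \emph{normalised}.

Let $q=(q_1,q_2)^t$ be the normalised integral with principal parts $(1,i)^t\lambda^{-1}$ at $P$ and $(1,-i)^t\lambda$ at $Q$. Uniqueness gives $\overline{\rho^*dq}=dq$, so all periods of $dq$ on $H$ are real. For $\gamma\in\C$ put
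\[
\Theta_\gamma=i(\operatorname{Re}\gamma\,dq_1+\operatorname{Im}\gamma\,dq_2).
\]
This is the unique differential with imaginary periods and principal parts $d(i\gamma/\lambda)$ at $P$ and $d(i\bar\gamma\lambda)$ at $Q$. Let $C_*\in H-H_0$ be the odd part of the preimage of a half circle from $\lambda=-1$ to $\lambda=1$. The trace of $dq$ is $2\,d(\cos x,\sin x)^t$, so
\begin{equation}\label{eq:maslov}
\int_{C_*}\Theta_\gamma=2i(\gamma+\bar\gamma)=-i\int_0^\gamma d\beta .
\end{equation}

\begin{prop}\label{prop:period}
A non-zero integer multiple of $\gamma$ is a period of $f$ if and only if the periods of $\Theta_\gamma$ on $H_0$ lie in $2\pi i\Q$. The multiple can be chosen to depend only on these periods. If all periods on $H$ lie in $2\pi i\Q$, then a multiple of $\gamma$ is a period of $\varphi$.
\end{prop}
\begin{proof}
Assume rationality on $H_0$. After passing to a multiple of $\gamma$, the function $\mu(\pt)=\exp\frac12\int_{\tau\pt}^{\pt}\Theta_\gamma$ is single valued, takes one value at all three $O_j$, and in type II equals $1$ at all $P_j,Q_j$. Lemma \ref{lem:BA} gives $\psi(z+\gamma,\cdot)=\mu\psi(z,\cdot)$, so $\gamma$ is a period of $f$. Given rationality on $H$, we can also arrange $\mu(O_j)=1$ and, by \eqref{eq:maslov}, $e^{i(\gamma+\bar\gamma)}=1$. Then $\gamma$ is a period of $\varphi$.

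Conversely, let $\gamma$ be a period of $f$. Translation by $\gamma$ acts on the Killing fields through a deck transformation of $\lambda$, hence trivially. Their eigenlines are therefore periodic, and $\psi(z+\gamma,\cdot)=\mu\psi(z,\cdot)$ with $\mu=\psi(\gamma,\cdot)$. The poles of $\mu^k=\psi(k\gamma,\cdot)$ are bounded by $D$ for all $k\in\Z$, so $\mu$ has no zeroes or poles on $X-\{P,Q\}$. Hence $d\log\mu=\Theta_\gamma$ and $\mu\mu^\tau=1$. Finally $f(\gamma)=f(0)$ makes the values $\mu(O_j)$ equal, which gives rationality on $H_0$.
\end{proof}

\section{The period map.}

\subsection{Good curves.}
Choose a basis $C_1,\dots,C_{n+2}$ of $H/A$ in type I, and of $H_0/A$ in type II. Locally on $\caH$ we obtain an analytic map between manifolds of dimension $2n+4$,
\[
\caP:\caH\times GL_2(\R)\to(\R^2)^{n+2},\qquad\caP(X,G)=\Big(G\int_{C_k}dq\Big)_{k=1}^{n+2}.
\]
The rows of $G$ play the role of two periods $\gamma_1,\gamma_2$. The rank of $d\caP$ does not depend on $G$, so we differentiate at $G=I$. For a tangent vector $Z$, let $Zq$ be the derivative of $Gq$ with $\lambda$ held fixed. It is a normalised integral, and $d\caP(Z)$ lists its periods.

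At a ramification point $R$ of $\lambda$ write $x=x_R+s^2$ and
\[
q=\theta_0+\theta_1s+\theta_2s^2+\theta_3s^3+\cdots,\qquad\theta_j\in\C^2 .
\]
The $2n$ values $x_R$, one for each pair $R,\tau R$, are coordinates on the complexification of $\caH$. Write $\partial_R$ for the coordinate vectors. Differentiating the expansion gives Rauch's formula
\begin{equation}\label{eq:rauch}
\partial_Rq=\theta_1\,\omega_R,
\end{equation}
where $\omega_R$ is the normalised scalar integral with poles only at $R,\tau R$ and principal part $-1/(2s)$ at $R$.

Call $X$ \emph{good} if $d\caP$ is invertible at $X$ and $\theta_1\wedge\theta_3\neq0$ at some ramification point.

\begin{prop}\label{prop:good}
The good curves are open and dense in $\caH$.
\end{prop}

Each of the two conditions fails on an analytic subset. So it suffices to find one good curve in each connected component, which we do by induction on $n$.

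\subsection{Opening a pair of nodes.}\label{sec:node}
Take a real $a_0\notin\pi\Z$ and two sheets $\pt_\pm(x)$ of $X$ over a small disc about $x=a_0$. For $(a,\e)$ near $(a_0,0)$, replace these two discs by the neck
\[
w^2=(x-a)^2+\e,
\]
with $w\approx\pm(x-a)$ on the boundary of the sheet $\pt_\pm$. Do the same with their images under $\tau$. For $\e>0$ this gives a spectral curve $X_{a,\e}$ of the same type, with the additional branch value $t=e^{2i(a+i\sqrt\e)}$. Thus $(X,a,\e)$ are analytic coordinates on the space of curves of genus $g+2$. For $\e=0$ we get $X$ with two nodes.

Let $\nu$ be a boundary circle of the first neck. Since $\rho$ reverses it, the space $A$ of $X_{a,\e}$ is spanned by that of $X$ and by $\nu-\tau\nu$. Join $\pt_-$ to $\pt_+$ by a path outside the necks, and close it through the first neck to get a cycle $C_0$. This meets $\nu$ once and misses $\tau\nu$. So the odd part of $C_0$ and the old $C_k$ form a basis for the period map of $X_{a,\e}$.

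On $X$ put $\delta(x)=\int_{\pt_-(x)}^{\pt_+(x)}dq$, taken along this path, and write $'$ for $d/dx$. Let $\omega_a$ be the normalised scalar integral on $X$ with principal parts $\pm\frac1{4(x-a)}$ at $\pt_\pm(a)$, and with no other poles except at their images under $\tau$.

\begin{lem}\label{lem:node}
The differential $dq$ of $X_{a,\e}$ and its periods extend analytically to $\e=0$, where $dq$ is that of $X$. At $\e=0$ we have $\partial_\e q=\delta'(a)\,\omega_a$, and the period $B=\int_{C_0}dq$ satisfies
\[
B=\delta(a),\qquad\partial_\e B\equiv-\tfrac14\delta''(a)\mod\C\,\delta'(a).
\]
\end{lem}
\begin{proof}
The odd sections of the dualising sheaf with at most double poles at $P,Q$ form an analytic vector bundle over the parameters, including $\e=0$, because $h^1=0$ (cf.\ \cite[Ch.~III]{Fay}). Prescribing the principal parts and the periods on $A$ is a square linear system. At $\e=0$ the period on $\nu$ is $2\pi i$ times a residue at the node, so the system is uniquely solved by the differential $dq$ of $X$. Hence $dq$ is analytic in the parameters.

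The integral $q$ is single valued on the neck, so there $q=E_0(x)+wE_1(x)$ with $E_0,E_1$ holomorphic on the disc. For $x$ near the boundary of the disc let $\delta_\e(x)$ be the integral of $dq$ from $\pt_-(x)$ to $\pt_+(x)$ outside the neck. Then $\delta_\e=B+2wE_1$, with $w$ taken on the sheet $\pt_+$. Therefore
\begin{equation}\label{eq:B}
B=\frac1{2\pi i}\oint\delta_\e\,\frac{dx}w .
\end{equation}
So $B$ and $E_1$ are analytic in the parameters, and hence so are all periods. At $\e=0$ we get $B=\delta(a)$ and
\begin{equation}\label{eq:E1}
2(x-a)E_1=\delta(x)-\delta(a).
\end{equation}
At $\e=0$ we also have $\partial_\e w=\pm\frac1{2(x-a)}$ on the two sheets. So $\partial_\e q$ extends over the two discs with principal parts $\pm\frac{\delta'(a)}{4(x-a)}$. It is normalised and has no pole at $P$ or $Q$, so it equals $\delta'(a)\omega_a$. Differentiating \eqref{eq:B} now gives
\[
\partial_\e B=\Res_{x=a}\Big(\frac{\partial_\e\delta_\e}{x-a}-\frac{\delta}{2(x-a)^3}\Big)dx .
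\]
The first term is a multiple of $\delta'(a)$ and the second is $-\delta''(a)/4$.
\end{proof}

The claims of analyticity, the formula for $\partial_\e q$ and equation \eqref{eq:E1} need $\delta_\e$ only up to an additive constant. They therefore also hold when several pairs of nodes are opened on a disconnected curve, provided the nodal curve is connected.

Suppose that $d\caP$ is invertible at $X$. Let $Z_a$ be the tangent vector at $(X,I)$ for which $d\caP(Z_a)$ lists the periods of $\delta'(a)\omega_a$, and define
\begin{equation}\label{eq:Delta}
\Delta(a)=\delta'(a)\wedge\Big(\tfrac14\delta''(a)+\int_{\pt_-(a)}^{\pt_+(a)}d(Z_aq)\Big).
\end{equation}
By lemma \ref{lem:node}, the directions at $\e=0$ which preserve the old periods are spanned by $\partial_a$ and $\partial_\e-Z_a$. The determinant of their effects on the new period is $-\Delta(a)$. Hence if $\Delta(a)\neq0$, the period map has invertible differential at $X_{a,\e}$ for all small $\e>0$.

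\begin{lem}\label{lem:pole}
If $X$ is good then $\Delta$ has only isolated zeroes.
\end{lem}
\begin{proof}
Formula \eqref{eq:Delta} is holomorphic in the pair $(\pt_+,\pt_-)$ of distinct points of a fibre, away from finitely many values of $\lambda$. It does not depend on the path of integration, since all periods of $Z_aq$ on closed cycles are multiples of $\delta'(a)$. The monodromy group is $S_3$, so these pairs form a connected Riemann surface. It is therefore enough to show that $\Delta\not\equiv0$ when $\pt_\pm$ have coordinates $\pm s$ near a ramification point $R$ with $\theta_1\wedge\theta_3\neq0$.

In this case $a=x_R+s^2$ and, up to a constant, $\delta=2\theta_1s+2\theta_3s^3+O(s^5)$. So
\[
\delta'=\frac{\theta_1}s+3\theta_3s+O(s^3),\qquad
\delta''=-\frac{\theta_1}{2s^3}+\frac{3\theta_3}{2s}+O(s),
\]
and $\delta'\wedge\delta''=3s^{-2}\,\theta_1\wedge\theta_3+O(1)$.

Let $\sigma$ be the running coordinate, $x=x_R+\sigma^2$. The principal part of $\omega_a$ near $R$ is
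\[
\frac1{8s}\Big(\frac1{\sigma-s}+\frac1{\sigma+s}\Big).
\]
So $s\,\omega_a=-\frac12\omega_R+O(s^2)$ away from $R,\tau R$. By \eqref{eq:rauch} and the invertibility of $d\caP$,
\[
Z_a=-\frac1{2s^2}\,\partial_R+O(1).
\]
For any fixed tangent vector $Z$, \eqref{eq:rauch} shows that $\int_{-s}^sd(Zq)$ is a constant multiple of $\theta_1/s$ plus $O(s)$. Its wedge product with $\delta'$ is thus bounded, so the $O(1)$ part of $Z_a$ contributes $O(1)$ to $\Delta$. For $Z=\partial_R$ the integral is exactly $\theta_1$ times a scalar $-1/s+O(s)$, so its wedge product with $\delta'$, in the order of \eqref{eq:Delta}, is $3\,\theta_1\wedge\theta_3+O(s^2)$. Altogether
\[
\Delta=\Big(\frac34-\frac32\Big)\frac{\theta_1\wedge\theta_3}{s^2}+O(1),
\]
which is not identically zero.
\end{proof}

\subsection{The lowest genera.}
Put $e(x)=(\cos x,\sin x)^t$. We need the following fact: if $x_1,x_2,x_3$ are distinct modulo $\pi$, then
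\begin{equation}\label{eq:ellipse}
\dot G\,e(x_j)+\dot x_j\,e'(x_j)=0\quad(j=1,2,3)\quad\Longrightarrow\quad\dot x_1=\dot x_2=\dot x_3 .
\end{equation}
Indeed, the quadratic form of $\dot G$ vanishes on three lines, so $\dot G$ is skew. If the common value of the $\dot x_j$ is zero then $\dot G=0$.

\begin{lem}\label{lem:baseI}
Every curve in $\caH^I_0$ is good.
\end{lem}
\begin{proof}
In a suitable coordinate $\zeta$ on $X$, with $P$ at $\zeta=0$, the function $\lambda$ is an odd Blaschke product
\begin{equation}\label{eq:g0}
\lambda=\zeta\,\frac{\zeta^2-b}{1-\bar b\zeta^2},\qquad0<|b|<1 .
\end{equation}
On $|\zeta|=1$ we have $q=G_b\,e(\arg\zeta)$ for some $G_b\in GL_2(\R)$, which we absorb into $G$. Then $\caP=(2G\,e(x_j))_{j=1}^3$, where the points $O_j=e^{ix_j}$ are the roots of $\zeta^3+\bar b\zeta^2-b\zeta-1$. The $x_j$ are distinct modulo $\pi$ because $\lambda(-O_j)=-1$. Their sum is constant and they determine $b$. By \eqref{eq:ellipse} the map $(b,G)\mapsto\caP$ has rank $6$, so $d\caP$ is invertible.

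Let $\zeta_+,\zeta_-,\zeta_0$ be a fibre of $\lambda$, with $\zeta_\pm$ near a ramification point. The vector $\delta=2s(\theta_1+\theta_3s^2+\cdots)$ is an invertible linear image of $(\zeta_+-\zeta_-)(1,-1/(\zeta_+\zeta_-))$. So $\theta_1\wedge\theta_3\neq0$ provided that $\zeta_+\zeta_-$ has non-zero derivative with respect to $x$. Now
\[
\zeta_+\zeta_-=\frac\lambda{\zeta_0}=\frac{\zeta_0^2-b}{1-\bar b\zeta_0^2}.
\]
This has non-zero derivative, since $\zeta_0$ is unramified and is not $0$ or $\infty$.
\end{proof}

\begin{lem}\label{lem:baseII}
Every component of $\caH_2^{II}$ contains a good curve.
\end{lem}
\begin{proof}
Join $t=0$ to the two branch values by disjoint arcs. The monodromies are distinct transpositions, and after a braid move we may assume that both move $P$. Push the branch values towards the unit circle along disjoint prolongations of the arcs. The curve then arises from three copies $X^1,X^2,X^3$ of the $\lambda$-sphere, with $P\in X^3$, by opening a pair of nodes between $X^3$ and $X^j$ with parameters $(a_j,\e_j)$, for $j=1,2$. We may take $a_1,a_2,0$ distinct modulo $\pi$.

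At $\e_1=\e_2=0$ we have $q=2e(x)$ on $X^3$ and $q=0$ on $X^1,X^2$. Let $L_j$ be a path in $X^j$ from $\lambda=-1$ to $\lambda=1$. As a basis of $H_0/A$ take the odd parts of the two cycles which run through a pair of necks, of $L_3-L_1$, and of $L_1-L_2$. At $\e_1=\e_2=0$,
\[
\caP=4G\,\big(e(a_1),\,e(a_2),\,e(0),\,0\big).
\]
By \eqref{eq:ellipse} the first three entries have rank $6$ in $(G,a_1,a_2)$. By lemma \ref{lem:node}, $\partial_{\e_j}q=-e'(a_j)/(2\sin(x-a_j))$ on $X^j$, and $\partial_{\e_j}q=0$ on $X^{3-j}$. So the $\e_j$-derivative of the last entry is $\pm e'(a_j)/\sin a_j$. These two vectors are independent, and so $d\caP$ is invertible for small $\e_j$.

At a ramification point in the first neck the part of $q$ which is odd in $s$ is $wE_1$. So $\theta_1\wedge\theta_3$ is a non-zero multiple of $E_1\wedge E_1'$. By \eqref{eq:E1} the latter tends to $\frac18\delta'\wedge\delta''=\frac12e'\wedge e''\neq0$.
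\end{proof}

\subsection{Density and moduli.}
\begin{proof}[Proof of proposition \ref{prop:good}]
Consider a component not covered by lemmas \ref{lem:baseI} and \ref{lem:baseII}, and take a curve in it. Join a base point of the disc $|t|<1$ to the branch values by arcs which meet only at that point. Two of the corresponding transpositions generate $S_3$, and in type I one of the two can be taken to belong to $t=0$. Some other branch value is left over. Push it towards the unit circle without crossing the remaining arcs.

This shows that the component contains a curve $X_{a,\e}$ with $X$ connected. We can perturb $X$ and $a$, and decrease $\e$, without leaving the component. By induction we may assume that $X$ is good, and by lemma \ref{lem:pole} that $\Delta(a)\neq0$. Then $d\caP$ is invertible at $X_{a,\e}$ for small $\e$. The condition $\theta_1\wedge\theta_3\neq0$ persists at the old ramification point by continuity.
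\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(a), and of (b) apart from immersions]
Near a good curve $\caP$ is a local diffeomorphism, so the pairs $(X,G)$ at which all entries of $\caP$ lie in $2\pi\Q$ are dense. Propositions \ref{prop:period} and \ref{prop:good} give (a). They also show that the good periodic curves of type II are countable.

In type I choose $C_1,\dots,C_{n+1}\in H_0$ and $C_{n+2}=C_*$. The periodic curves are the projections to $\caH$ of the sets on which the first $n+1$ entries of $\caP$ take fixed values in $2\pi\Q^2$. Over the good curves these sets are analytic surfaces, with the last entry as a local coordinate. By \eqref{eq:maslov} that entry consists, up to sign, of the periods of $d\beta$ on $\gamma_1,\gamma_2$.

It remains to see that these surfaces are immersed in $\caH$. Otherwise some $\Theta_\gamma$ with $\gamma\neq0$ would have no periods on $H_0$. By proposition \ref{prop:period}, $f$ would then be invariant under $\R\gamma$. This is impossible for a non-constant weakly conformal map.
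\end{proof}

\section{Branch points.}

\subsection{Generic data give immersions.}
For each $z$ the differential $\Omega_z=\psi\psi^\tau\Omega$ lies in $\caA$. At a branch point $\psi_z=i\psi/\lambda$, so $\lambda^{-2}\Omega_z=\psi_z\psi_z^\tau\Omega$. Hence $\Omega_z$ then lies in the affine subspace
\[
\caB=\{\Omega\in\caA:\lambda^{-2}\Omega\text{ is regular at }P_1,P_2\}.
\]
In type I let $P',Q'\in Y$ be the images of $P_1,Q_1$, so that $t$ has divisor $P+2P'-Q-2Q'$. We recall Castelnuovo's bound: a curve with functions of degrees $2$ and $3$ has genus at most $2$.

\begin{lem}\label{lem:codim}
On an open dense subset of $\caH$, the space $\caB$ is empty or has codimension at least $3$ in $\caA$.
\end{lem}
\begin{proof}
\emph{Type I.} Elements of $\caB$ are non-zero sections of $K_Y+P+Q-2P'-2Q'$, which has degree $2p-4$. So $\caB$ is empty if $p\leq1$.

If $p=2$ then $\caB$ is empty unless this class is trivial, which is an analytic condition. Every component contains curves $X_{a,\e}$ as in \S\ref{sec:node}. If the condition held for all small $\e$, semicontinuity would give $\pt_+(a)+\pt_-(a)\sim2P'+2Q'-P-Q$ on the elliptic curve $X/\tau$. The left side is a fibre of $t$ minus a point which moves with $a$, so this fails for general $a$.

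If $p\geq3$ then $Y$ is not hyperelliptic, so $h^0(K_Y-2P')=p-2>0$. Suppose that $\caB$ has codimension at most $2$. Then $H^0(K_Y-2P'-2Q')=H^0(K_Y-2P')$. A holomorphic differential which vanishes on $2Q'$ also vanishes at $Q$, because its trace under $t$ is zero. So this non-zero finite dimensional space is preserved by multiplication by $t$, which is absurd.

\emph{Type II.} Elements of $\caB$ have no poles at $P_j,Q_j$. So the difference of two of them is a holomorphic differential on $Y$, and the real space of these has dimension $h=p-2$. Also, $\lambda^{-2}\Omega$ has trace $\lambda^{-3}d\lambda$, so $\Res_P\lambda^{-2}\Omega=0$ for $\Omega\in\caB$. The difference therefore vanishes at $P\in Y$, which is a further condition when $h\geq1$.

When $h=0$ we can write $t=\zeta\prod_{j=1}^2(\zeta-b_j)/(1-\bar b_j\zeta)$. The only candidate for an element of $\caB$ is $d\zeta/(2\zeta)$, and the residue condition reads $\sum(\bar b_j-b_j^{-1})=0$. This fails on an open dense set.
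\end{proof}

\begin{proof}[End of the proof of theorem \ref{thm:main}(b)]
Let $\caU$ be the set of good curves in the open dense subset of lemma \ref{lem:codim}, and fix a curve in $\caU$.

We claim that the analytic map $(\Omega,D,z)\mapsto(\Omega_z,z)$ has finite fibres. The differential $\Omega_z$ determines the positive divisor $(\psi)+D$ up to finitely many choices. That divisor and $z$ determine the linear equivalence class of $D$. In type I the class determines $D$, since $W_0=\C$. In type II, suppose that $D+(\chi)$ also belongs to spectral data. Its differential is a multiple of $\chi\chi^\tau\Omega$, so $\chi(P_1)=\pm\chi(P_2)$ and $\chi(Q_1)=\pm\chi(Q_2)$. Two such functions with the same signs have constant ratio, by lemma \ref{lem:BA} at $z=0$. So there are at most four such divisors in a class, which proves the claim.

It follows that the analytic set of triples with $\Omega_z\in\caB$ has dimension at most $(p-3)+2<p$. Its projection to $\caA$ thus has measure zero, and every other $\Omega$ gives only immersions.
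\end{proof}

\subsection{Branched tori.}
\begin{proof}[Proof of theorem \ref{thm:main}(d)]
Consider curves of type I for which the map $\caA\to\C^2$, taking the $1$-jet at $P'$, is onto and vanishes at some $\Omega$ with $c>0$ over $|\lambda|=1$. They form an open set. On such a curve we can choose $D\geq P_1+P_2$. Then $\psi_z(0,\cdot)-i/\lambda$ lies in $W_0$ and vanishes at $Q$, so it is zero and $z=0$ is a branch point. By (a), it suffices to find one such curve in each even genus $g\geq8$.

For $g=8$ let $X$ be given by $\lambda^5=\zeta(\zeta^2-b)/(1-\bar b\zeta^2)$, with $b$ as in \eqref{eq:g0}, and let $\Omega=d\zeta/(5\zeta)$. Then $c>0$ over $|\lambda|=1$, and $\Omega$ vanishes to order $4$ at $P'$. By the Riemann--Roch theorem, the jet map is onto if $h^0(2P'+2Q')=1$.

The automorphism $\lambda\mapsto e^{2\pi i/5}\lambda$ acts on this space of functions. The orders of an eigenfunction at $P'$ and $Q'$ are at least $-2$, and their sum is divisible by $5$. So it has a pole at no more than one of these points, and its degree is at most $2$. As $Y$ is trigonal of genus $4$, the eigenfunction is constant, as required.

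Now let $X$ be any curve in our open set; we show that $X_{a,\e}$ is another. The elements of $\caA$ for $X_{a,\e}$ with no period on $\nu$ form an affine bundle whose fibre at $\e=0$ is the space $\caA$ of $X$. So for small $\e$ the jet map is onto, and $\Omega$ deforms to a zero of it. Positivity persists outside the necks. In the first neck $c\,dx=d(E_0+wE_1)$, with scalar $E_0',E_1$ analytic in $\e$ as in lemma \ref{lem:node}. Thus
\[
c=E_0'+wE_1'+\frac{x-a}{w}E_1 .
\]
For real $x$ we have $|x-a|\leq|w|$. At $\e=0$ the numbers $E_0'(a)\pm E_1(a)=c(\pt_\pm(a))$ are positive. So $c>0$ on a fixed real neighbourhood of $x=a$ for all small $\e$, and on the rest of the real locus by uniform convergence and evenness. Induction on $g$ completes the proof.
\end{proof}

\section{Approximation by tori.}

Fix the matrix $N$ for some value of $u$. For odd $d\geq5$ let $\caV_d$ be the real affine space of matrix Laurent polynomials $\xi=\lambda^{-d}(N+O(\lambda))$ with $T\xi=\xi=-\xi^*$.

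\begin{lem}\label{lem:generic}
For almost every $\xi\in\caV_d$ there are spectral data of type I whose map is immersed at $z=0$ and has a polynomial Killing field $\xi(z)=\lambda^{-d}(N(z)+O(\lambda))$ with $\xi(0)=\xi$.
\end{lem}
\begin{proof}
We first show that almost every $\xi$ has the following properties:
\begin{itemize}
\item[(i)] the discriminant of $\det(y-\xi)$ has only simple zeroes in $\Ct$;
\item[(ii)] the two eigenvalues of $\lambda^d\xi$ which vanish at $\lambda=0$ have distinct first order terms $y_1\lambda,y_2\lambda$;
\item[(iii)] for $|\lambda|=1$ no eigenvector has third entry zero.
\end{itemize}
Given $\lambda_0\in\Ct$, choose $\eta$ with exponents in $[-2,2]$, with any prescribed $1$-jet at $\lambda_0$ and with zero $1$-jet at $-\lambda_0$. Then $\eta+T\eta$ is tangent to the complexification of $\caV_d$ and has the prescribed jet. The $1$-jets at which the discriminant has a multiple zero have complex codimension $2$, and $\lambda_0$ is a single parameter. This gives (i). On $|\lambda|=1$ the discriminant is real and does not change sign, so by (i) it has no zeroes there. Evaluation at such a $\lambda$ maps $\caV_d$ onto $\mathfrak u(3)$, and (iii) fails in real codimension $2$, which gives (iii). For (ii), $y_1,y_2$ are the eigenvalues of the compression of the next coefficient of $\xi$ to $\ker N$. They are separated by adding a general multiple of $\lambda^{1-d}\operatorname{diag}(1,-1,0)$ and subtracting its adjoint.

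Let $X$ be the smooth completion of the curve $\det(y-\xi)=0$ over $\Ct$. This affine curve is smooth and simply branched by (i). If $X$ were disconnected, one eigenvalue would be a Laurent polynomial. The product of its differences from the other two would be a Laurent polynomial with no zero in $\Ct$ and with poles at both $0$ and $\infty$, which is impossible. Put $\tau(\lambda,y)=(-\lambda,-y)$ and $\rho(\lambda,y)=(\bar\lambda^{-1},-\bar y)$, and let $P$ be the point at which $y\sim i\lambda^{-d}$. By (ii) $\lambda$ is unramified over $0$. Since $\tau$ replaces $y_j$ by $-y_j$, it swaps $P_1,P_2$. So $X$ is a spectral curve of type I.

Let $\Pi$ be the eigenprojection of $\xi$ and put $\Omega=\Pi_{33}\,d\lambda/\lambda$. This is even, and $\Pi_{33}>0$ over $|\lambda|=1$ by (iii). Let $r$ be a local non-vanishing row eigenvector, so that $S_\lambda(r^\tau)^t$ is a column eigenvector. Over $\Ct$, smoothness implies that
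\[
\Pi\,d\lambda=\operatorname{adj}(y-\xi)\,\frac{d\lambda}{\partial_y\det(y-\xi)}
\]
is holomorphic and nowhere zero. So $\Omega$ has the same divisor there as $r_3r_3^\tau$. This also holds at $P_j$. Indeed, $\Pi$ is holomorphic there by (ii), and $rN=0$ forces $(r_1,r_2)\neq0$, so $\lambda S_\lambda(r^\tau)^t$ is non-vanishing with third entry $\lambda r_3^\tau$. At $P$ we have $\Pi=-iN$, so $\Res_P\Omega=1$. If $D_0$ is the divisor of zeroes of $r_3$ in $|\lambda|<1$, it follows that $\Omega$ and $D=D_0+\iota D_0$ are spectral data.

Now normalise $r_3=1$. The symmetry $\xi=-\xi^*$ gives $(r\circ\rho)^\dagger=S_\lambda(r^\tau)^t$. So the poles of $r$ over $\Ct$ are $\iota$-invariant, and the functions
\[
\chi_+=\lambda^{-1}(e^ur_1+i),\qquad\chi_-=e^ur_2+i\lambda
\]
satisfy $\chi_-=\overline{\chi_+\circ\iota}$. Over $\lambda\neq\infty$ their poles are bounded by $D$, except that $\chi_+=i/\lambda+O(1)$ at $P$; here we use $rN=0$ at $P_j$. Also $\chi_-(P)=0$. The symmetry gives the corresponding statements over $\infty$. Hence $\chi_+-\psi_z(0,\cdot)$ lies in $W_0$ and vanishes at $Q$, so it is zero. Thus $\lambda\nabla_+\psi=e^ur_1$ and $\nabla_-\psi=e^ur_2$ at $z=0$. The rows $\sqrt c\,r$ are orthonormal over $|\lambda|=1$, so $V(0)-1=e^{2u}$. Therefore $\Psi=r$ at $z=0$, and $\xi_y(0)=\xi$.

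Finally, at any unbranched $z$ the projection $c\,\Psi^\vee\Psi$ is holomorphic at $P,P_1,P_2$. At $P$ its first two columns vanish and its $(3,3)$ entry is $1$. So $\lambda^d\xi_y(z)$ is holomorphic at $\lambda=0$, and its value there has vanishing first two columns and $(3,3)$ entry $i$. The Lax equation makes this value commute with $N(z)$, so it equals $N(z)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:approx}]
We may assume that a lift $\varphi$ of $f$ solves \eqref{eq:leg} and \eqref{eq:HSL} near $z=0$. Consider any series $\eta=\sum_{j\geq0}\eta_j\lambda^j$ with $\eta_0=N$ and $d\eta=[\eta,\alpha_\lambda]$, that is,
\begin{equation}\label{eq:lax}
d\eta_j=[\eta_{j+1},N]\,dz+[\eta_j,U\,dz-U^\dagger d\bar z]-[\eta_{j-1},N^\dagger]\,d\bar z .
\end{equation}
The case $j=0$ gives $2u_ze^u=[\eta_1,N]_{13}$ and $\kappa e^u=[\eta_1,N]_{23}$. So $N$ and $U$ are universal smooth functions of $(\eta_0,\eta_1)$, and \eqref{eq:lax} is a closed system. In particular, each derivative of $\alpha_1$ is a universal smooth function of finitely many $\eta_j$.

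By lemma \ref{lem:formal} in the appendix, $\varphi$ has such a series $\eta$, with $T\eta=-\eta$ and
\begin{equation}\label{eq:gevrey}
|\eta_j(0)|\leq C^{j+1}j! .
\end{equation}
Given $m\geq3$, choose an odd $d\geq m+2$ and put
\[
\xi'=\lambda^{-d}\sum_{j\leq m}\eta_j(0)\lambda^j,\qquad\xi''=\tfrac12(\xi'+T\xi').
\]
Since $T$ fixes $\lambda^{-d}\eta(0)$ and changes exponents by at most one, $\xi''-\xi''^*$ lies in $\caV_d$ and has the same first $m$ coefficients as $\lambda^{-d}\eta(0)$. Perturb it by less than $1/m$ so that lemma \ref{lem:generic} applies. We obtain maps $\varphi^{(m)}$ of type I with polynomial solutions $\eta^{(m)}$ of \eqref{eq:lax}. They satisfy $\eta_j^{(m)}(0)\to\eta_j(0)$ for each $j$, and they satisfy \eqref{eq:gevrey} with a larger $C\geq1$ which is independent of $m$.

Fix a compact neighbourhood of $(\eta_0(0),\eta_1(0))$ on which $e^u>0$, and move along a ray from $0$ with $\ell=|z|$. As long as $(\eta^{(m)}_0,\eta^{(m)}_1)$ stays in this neighbourhood, \eqref{eq:lax} gives
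\[
|\partial_\ell\eta^{(m)}_j|\leq L\big(|\eta^{(m)}_{j+1}|+|\eta^{(m)}_j|+|\eta^{(m)}_{j-1}|\big)
\]
with $L$ independent of $m$ and $j$. Put $s=(2C)^{-1}-L\ell$. The finite sum $E(\ell)=\sum_j|\eta_j^{(m)}|s^j/j!$ satisfies $E(0)\leq2C$, and $E'\leq2LE$ almost everywhere while $s>0$. So for $\ell\leq(4CL)^{-1}$ each $\eta_j^{(m)}$ is bounded independently of $m$. This bounds the speed of $(\eta^{(m)}_0,\eta^{(m)}_1)$. For large $m$ that pair therefore stays in the neighbourhood on a disc whose radius is independent of $m$.

On this disc all derivatives of $\alpha_1^{(m)}$ are bounded uniformly in $m$, and at $0$ they converge to those of $\alpha_1$. Rotate $\varphi^{(m)}$ by $U(3)$ so that its frame at $0$ is $F(0)$. A subsequence then converges in $C^\infty$ to a solution of \eqref{eq:HSL} with the same Taylor series at $0$ as $\varphi$. By analyticity this limit is $\varphi$.

By theorem \ref{thm:main}(a) and (b), the spectral data of $\varphi^{(m)}$ are a limit of data which give doubly periodic immersions into $S^5$. These converge to $\varphi^{(m)}$ in $C^\infty$ on compact sets, by lemma \ref{lem:BA}. A diagonal sequence completes the proof.
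\end{proof}

\appendix
\section{The formal Killing field.}

Formal Killing fields for HSL surfaces appear in \cite{HR2}. We need a bound on their coefficients, which we obtain by the standard method of Nagumo norms (cf.\ \cite{CRSS}).

\begin{lem}\label{lem:formal}
Let $\varphi$ be an unbranched solution of \eqref{eq:leg} and \eqref{eq:HSL} near $0$. There is a formal power series $\eta=N+O(\lambda)$ which satisfies $d\eta=[\eta,\alpha_\lambda]$, $T\eta=-\eta$ and \eqref{eq:gevrey}.
\end{lem}
\begin{proof}
We look for a row $r=(v,1)$, with $v=\sum_{j\geq1}v_j\lambda^j$, such that
\[
r_z-r(\lambda^{-1}N+U)=-\chi r,\qquad\chi=\lambda^{-1}(e^ur_1+i).
\]
If $M$ is the upper left $2\times2$ block of $U$, this is equivalent to $v_1=(0,ie^u)$ and
\begin{equation}\label{eq:ricc}
iv_{j+1}=-\partial_zv_j+v_jM-e^u\sum_{k+l=j+1}(v_k)_1v_l ,
\end{equation}
so there is a unique solution.

Let $E$ be the row obtained from $r_{\bar z}+r(\lambda N^\dagger+U^\dagger)$ by subtracting the multiple of $r$ which makes its third entry zero. Flatness gives
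\[
E_z-E(\lambda^{-1}N+U)+\chi E=-\lambda^{-1}e^uE_1\,r .
\]
If $E\neq0$, the term of lowest order in the first two entries comes from $i\lambda^{-1}E$ alone, which is impossible. So $E=0$ and $dr\equiv r\alpha_\lambda$ modulo $r$. Since $T\alpha=\alpha$, the power series $r^\vee=S_\lambda r(-\lambda)^t$ satisfies $dr^\vee\equiv-\alpha_\lambda r^\vee$ modulo $r^\vee$. Hence $\eta=i\,r^\vee r/(rr^\vee)$ satisfies the Lax equation, $T\eta=-\eta$ and $\eta_0=N$.

For the estimate, use analyticity to treat $z,\bar z$ as independent and set $\bar z=0$. The coefficients in \eqref{eq:ricc} become bounded holomorphic functions on a disc $|z|<\varrho\leq1$. The norms $\|v\|_j=\sup(\varrho-|z|)^j|v(z)|$ satisfy
\[
\|\partial_zv\|_{j+1}\leq e\,(j+1)\|v\|_j,\qquad\|vv'\|_{k+l}\leq\|v\|_k\|v'\|_l ,
\]
the first by Cauchy's estimate. So the numbers $m_j=\|v_j\|_j/j!$ satisfy $m_{j+1}\leq K(m_j+\sum_{k+l=j+1}m_km_l)$ for some $K$. They are thus bounded by the Taylor coefficients of the analytic solution of $\Phi=m_1\lambda+K(\lambda\Phi+\Phi^2)$ with $\Phi(0)=0$. Hence $|v_j(0)|\leq C^{j+1}j!$ for some $C$. Bounds of this form are preserved by products, by division by $\lambda$ and by inverting units, so \eqref{eq:gevrey} follows.
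\end{proof}

\end{document}
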